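\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title{\textsc{Optimal Convergence Rate for Quasi-Periodic Homogenization of Convex Hamilton--Jacobi Equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quasi-periodic homogenization; optimal rate of convergence; Hamilton--Jacobi equations; small divisors; viscosity solutions}
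\subjclass[2010]{35B27, 35B40, 35F21, 49L25}

\begin{document}

\begin{abstract}
We find the optimal rate of convergence in the homogenization of convex Hamilton--Jacobi equations with quasi-periodic coefficients, in every dimension and for every non-resonant frequency. Under a regularity condition of order $s\in(0,2]$, the error is at most a constant times $\inf_{K\ge1}(\eps\Psi(K)+tK^{-s})$, where $1/\Psi(K)$ is the smallest divisor of order at most $K$. Explicit potentials attain this bound for every $\eps$. In one dimension the same result holds for wells of any order $s>0$. For the two-frequency prototypes of Hu, Tu and Zhang it yields $-C\eps\le u^\eps-u\le C\eps^{2\gamma/(2\gamma+1)}$ for all $\gamma>0$, and both sides are sharp. No regularity of the effective Hamiltonian is assumed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $d\ge1$ and let $u_0:\R^d\to\R$ be bounded and Lipschitz. Given $\eps\in(0,1)$, we write $u^\eps$ for the viscosity solution of
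\begin{equation}\label{eq:Ceps}\tag{$\mathrm C_\eps$}
\begin{cases}
u^\eps_t+H\left(\frac x\eps,Du^\eps\right)=0&\text{in }\R^d\times(0,\infty),\\
u^\eps(\cdot,0)=u_0&\text{on }\R^d.
\end{cases}
\end{equation}
All Hamiltonians in this paper have two properties:
\begin{itemize}
\item[(i)] for every $R>0$, the translates of $H$ in $x$ form a precompact subset of $\mathrm{BUC}(\R^d\times B_R)$;
\item[(ii)] $H$ is convex in $p$, and $\inf_xH(x,p)\to\infty$ as $|p|\to\infty$.
\end{itemize}
By a theorem of Ishii \cite{Ishii,Tran}, there is an effective Hamiltonian $\overline H$ such that $u^\eps$ tends locally uniformly to the solution $u$ of
\begin{equation}\label{eq:C}\tag{C}
\begin{cases}
u_t+\overline H(Du)=0&\text{in }\R^d\times(0,\infty),\\
u(\cdot,0)=u_0&\text{on }\R^d.
\end{cases}
\end{equation}
If $H$ is periodic, the error $u^\eps-u$ is of order $\eps$ \cite{TY}. If $H$ is quasi-periodic, its order has, to our knowledge, remained unknown even for $H(x,p)=\frac12p^2-(2-\sin2\pi x-\sin2\pi\sqrt2x)$ on the line. Our aim is to determine this order. In the example just given it is $\eps^{2/3}$.

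\subsection{Literature and Contributions}
The periodic theory begins with \cite{LPV}. The rate $\eps^{1/3}$ of \cite{CDI} needs no convexity, and it was recently shown to be optimal for nonconvex Hamiltonians when $d\ge3$ \cite{JSTY}. For convex Hamiltonians, after the results of \cite{MTY,Tu,Cooperman}, Tran and Yu \cite{TY} obtained the optimal rate $\eps$ by means of Burago's curve cutting lemma \cite{Burago}.

In almost periodic media, exact correctors can fail to exist \cite{LS}. Armstrong, Cardaliaguet and Souganidis \cite{ACS} used the method of \cite{CDI} to bound the error by a modulus of almost periodicity; see \cite{Shen} for elliptic systems. Hu, Tu and Zhang \cite{HTZ} proved explicit polynomial rates for one-dimensional mechanical Hamiltonians. For the potentials \eqref{eq:prototype} below, with two badly approximable frequencies, they bound $u^\eps-u$ from above by $C\eps^{(\gamma-2)/(3\gamma-2)}$ if $\gamma>2$ and by $C/|\log\eps|$ if $\gamma=2$. Their argument requires $\overline H\in C^1$, which fails for $\gamma<2$, and they ask whether a polynomial upper bound survives in that case \cite[Question 3]{HTZ}.

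The best results that we know are due to Tu, Zhang and Zhu \cite[Theorem 1.5 and Remark 1]{TZZ}, again for mechanical Hamiltonians with $d=1$. For the same prototypes they prove the lower bounds $-C\eps$, $-C\eps|\log\eps|$ and $-C\eps^\gamma$ when $\gamma>1$, $\gamma=1$ and $\gamma<1$, respectively. For a Lipschitz potential and a frequency of Diophantine index $\sigma$, they prove the lower bound $-C\eps^{1/(2\sigma)}$ and, provided $\overline H\in C^{1,\beta}$, the upper bound $C\eps^{\beta/(2\sigma(1+\beta))}$. For $C^2$ potentials with nondegenerate minima their lower bound is $-C\eps^{1/\sigma}|\log\eps|$.

Unlike \cite{HTZ,TZZ}, we do not estimate the mean velocity of characteristics. We estimate how the minimal action depends on the phase of the medium. A detour of length $C\Psi(K)$ brings the phase within $C/K$ of any target, and semiconcavity in the phase shows that the remaining mismatch costs $CK^{-s}$ per unit time. The cutting argument of \cite{Burago,TY}, iterated as in necklace splitting \cite{Alon}, converts this into an error estimate. In one dimension, an approximation by polynomials in the phase extends the estimate to $s>2$. The matching examples come from curves that must travel far to find a cheap place to wait. The special role of such slow curves, which correspond to the flat part of $\overline H$, was pointed out for random media in \cite{ACS}.

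\subsection{Setting and main results}
Let $\T^n=\R^n/\Z^n$. Our standing assumption is the following.
\begin{itemize}
\item[$(\mathcal A_0)$] $H(x,p)=\bH(Ax,p)$, where $\bH\in C(\T^n\times\R^d)$ is convex and coercive in $p$, and the $n\times d$ matrix $A$ is \emph{non-resonant}: $A^\top k\ne0$ for all $k\in\Z^n\setminus\{0\}$.
\end{itemize}
When $d=1$ we write $A=\xi\in\R^n$. We say that $A$ has \emph{index} $\sigma$ if $|A^\top k|\ge c|k|^{-\sigma}$ for all $k\ne0$. The index is \emph{exact} if, in addition, $|A^\top k|\le C|k|^{-\sigma}$ for infinitely many $k$. We call $\bH$ \emph{mechanical} if
\[
\bH(\theta,p)=\tfrac12|p|^2-\U(\theta),\qquad \U\in C(\T^n),\quad\min\U=0.
\]
In this case $Z=\{\U=0\}$ and $\rho(\theta)=\dist(\theta,Z)$. The prototypes are
\begin{equation}\label{eq:prototype}
\U_\gamma(\theta)=\Big(n-\sum_{i=1}^n\cos2\pi(\theta_i-\theta^0_i)\Big)^\gamma,\qquad\gamma>0,\quad\theta^0\in\T^n.
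\end{equation}
For $n=2$, the choices $\theta^0=(\frac14,\frac14)$ and $\theta^0=0$ give the two potentials of \cite[Theorem 1.1]{HTZ}.

\begin{theorem}\label{thm:prototype}
Let $d=1$, $n=2$, $\U=\U_\gamma$ with any $\gamma>0$, and let $\xi$ have index $1$. There is $C>0$, independent of $u_0$ and $\eps$, such that
\[
-C\eps\le u^\eps(x,t)-u(x,t)\le C(1+t)\,\eps^{\frac{2\gamma}{2\gamma+1}}\qquad\text{on }\R\times[0,\infty).
\]
Both bounds are optimal. For $u_0=0$ we have $\sup_x(u^\eps-u)(x,1)\ge c\,\eps^{\frac{2\gamma}{2\gamma+1}}$ for all $\eps\in(0,1)$. For a suitable fixed $u_0$ we have $\inf_{\R\times[1/2,1]}(u^\eps-u)\le-c\,\eps$ for all small $\eps$.
\end{theorem}

\begin{remark}
This answers \cite[Question 3]{HTZ}. For $\gamma=6$ and $\xi=(1,\sqrt2)$, the optimality of the rate $\eps^{1/4}$ was left open in \cite[Remark 1]{HTZ}. The true rate is $\eps^{12/13}$.
\end{remark}

To treat all frequencies at once, we set
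\[
\Psi(K)=\max_{k\in\Z^n,\ 0<|k|\le K}\frac1{|A^\top k|},\qquad
\E_s(\eps,t)=\inf_{K\ge1}\big(\eps\Psi(K)+tK^{-s}\big).
\]
We use one of the following two conditions.
\begin{itemize}
\item[$(\mathcal C_s)$] For each $M>0$ there is $\Lambda_M$ such that, for all $\theta,h\in\R^n$ and $|p|,|q|\le M$,
\[
2\bH\big(\theta,\tfrac{p+q}2\big)\le\bH(\theta+h,p)+\bH(\theta-h,q)+\Lambda_M|h|^s.
\]
\item[$(\mathcal W_s)$] $\bH$ is mechanical, $Z$ is finite, and $\U$ is smooth on $\T^n\setminus Z$, where it satisfies $\U\ge c\rho^s$ and $|D^j\U|\le C_j\rho^{s-j}$ for all $j\ge0$.
\end{itemize}
For $s\le1$, condition $(\mathcal C_s)$ holds whenever $\bH$ is convex in $p$ and $C^{0,s}$ in $\theta$, locally uniformly in $p$. Condition $(\mathcal C_2)$ holds if $\bH\in C^2$ and $D^2_{pp}\bH>0$, because $\bH+\Lambda|\theta|^2$ is then jointly convex on $\{|p|\le M\}$ for large $\Lambda$. For mechanical $\bH$, condition $(\mathcal C_s)$ is equivalent to
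\begin{equation}\label{eq:semiconcave}
\U(\theta+h)+\U(\theta-h)-2\U(\theta)\le\Lambda|h|^s,
\end{equation}
which holds for $\U\in C^{0,s}$ if $s\le1$ and for $\U\in C^{1,s-1}$ if $1<s\le2$. By the chain rule, $\U_\gamma=\U_1^\gamma$ satisfies $(\mathcal W_{2\gamma})$. For $\gamma\le1$ it also satisfies $(\mathcal C_{2\gamma})$, since $r\mapsto r^\gamma$ is concave and subadditive.

\begin{theorem}\label{thm:upper}
Assume $(\mathcal A_0)$ and one of the following:
\begin{itemize}
\item[(i)] $d\ge1$, $0<s\le2$, and $(\mathcal C_s)$ holds;
\item[(ii)] $d=1$, $s>0$, and $(\mathcal W_s)$ holds.
\end{itemize}
Then
\[
|u^\eps(x,t)-u(x,t)|\le C\,\E_s(\eps,t)\qquad\text{on }\R^d\times(0,\infty).
\]
The constant $C$ depends only on $n,d,s,\bH$ and, in case \textup{(i)}, on $\mathrm{Lip}(u_0)$. In particular, if $A$ has index $\sigma$, then $|u^\eps-u|\le C'(1+t)\eps^{\frac s{s+\sigma}}$.
\end{theorem}

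\begin{theorem}\label{thm:sharp}
Assume $(\mathcal A_0)$, with $d\ge1$ and $\bH$ mechanical. Suppose that $Z$ is finite and that $\U\ge c_0\rho^s$ for some $s,c_0>0$. For $u_0=0$, there is $c>0$ such that
\[
\sup_{x\in\R^d}\big(u^\eps(x,t)-u(x,t)\big)\ge c\,\E_s(\eps,t)\qquad\text{whenever }t\ge\eps.
\]
\end{theorem}

\begin{remark}\quad
\begin{itemize}
\item[(i)] Taking $\U=\U_{s/2}$, we see that Theorem \ref{thm:upper} is optimal for every admissible $d$ and $s$, and for every non-resonant $A$, including Liouville ones. For every $C^2$ potential with nondegenerate global minima, the worst-case error has exact order $\E_2$. If $n>d$ and $A$ has the least possible index $(n-d)/d$, this order is $\eps^{2d/(n+d)}$ at $t=1$.
\item[(ii)] In the H\"older cases of \cite[Theorem 1.2]{HTZ}, Theorem \ref{thm:upper} removes the hypothesis $\overline H\in C^{1,\beta}$ and the factor $\beta/(1+\beta)$ in the exponent. For Lipschitz potentials it replaces the conditional exponent $\beta/(2\sigma(1+\beta))$ of \cite{TZZ} by the optimal exponent $1/(1+\sigma)$.
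\item[(iii)] The first upper bound in \cite[Theorem 1.2]{HTZ}, as stated in the arXiv version, needs a restriction on $\sigma$. For $n=2$ and $\gamma=4$, the function $\U_4^{1/2}$ is smooth and $\overline H\in C^{1,1/4}$, so that bound would give $C\eps^{1/5}$ for every Diophantine $\xi$. Theorem \ref{thm:sharp} and Lemma \ref{lem:E} exclude this when $\xi$ has exact index $\sigma>32$. Theorem 1.1 of \cite{HTZ} is not affected.
\end{itemize}
\end{remark}

In one dimension the negative part of the error obeys better bounds.

\begin{theorem}\label{thm:lower}
Let $d=1$, $n\ge2$, let $\bH$ be mechanical, and let $\xi$ have index $\sigma$.
\begin{itemize}
\item[(i)] If $(\mathcal W_s)$ holds and $\sigma<n+s/2$, then $u^\eps-u\ge-C\eps$ on $\R\times[0,\infty)$.
\item[(ii)] If \eqref{eq:semiconcave} holds with $0<s\le2$, then
\[
u^\eps(x,t)-u(x,t)\ge-C(1+t)
\begin{cases}
\eps^{\frac{2s}{2\sigma+s}}&\text{if }(s,\sigma)\ne(2,1),\\
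\eps(1+|\log\eps|)&\text{if }(s,\sigma)=(2,1).
\end{cases}
\]
\end{itemize}
The constants do not depend on $u_0$. In \textup{(ii)}, $C$ depends on $\U$ only through $\Lambda$.
\end{theorem}

Part (i) applies to almost every $\xi$, whatever $s$ is. Part (ii) raises the exponents of \cite{TZZ} from $\frac1{2\sigma}$ to $\frac2{2\sigma+1}$ for Lipschitz potentials, and from $\frac1\sigma$ to $\frac2{\sigma+1}$ for $C^2$ potentials, with no nondegeneracy assumption. Proposition \ref{prop:onesharp} shows that (i) is optimal and that the exponent in (ii) is optimal over the class \eqref{eq:semiconcave}.

\subsection{Organization of the paper}
Section \ref{sec:ergodic} contains the arithmetic and ergodic estimates. In Section \ref{sec:action} we compare the minimal action with its effective counterpart. Theorems \ref{thm:upper} and \ref{thm:lower} are proved in Section \ref{sec:rate}. Section \ref{sec:sharp} proves Theorems \ref{thm:sharp} and \ref{thm:prototype}, gives two examples showing why the hypotheses of Theorem \ref{thm:upper} are needed, and lists the remaining questions.

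\section{Quasi-periodic functions and quantitative ergodic estimates}\label{sec:ergodic}

\subsection{Notations and filling times}
Functions on $\T^n$ are identified with periodic functions on $\R^n$. Fourier transforms use the kernel $e^{-2\pi ik\cdot\theta}$. The positive constants $c$ and $C$ may change from line to line, and never depend on $\eps,t,T,K$ or $\mu$.

The next lemma is a classical transference principle; for $d=1$ see \cite{BBB,DF}. We include a proof by Poisson summation.

\begin{lemma}\label{lem:fill}
There is $C_0=C_0(n,d)$ such that, for all $K\ge1$ and $\theta,\theta'\in\T^n$, some $z\in\R^d$ satisfies $|z|\le C_0\Psi(K)$ and $\dist(\theta+Az,\theta')\le C_0/K$.
\end{lemma}

\begin{proof}
We may assume $\theta'=0$. Fix a nonzero $\psi\in C_c^\infty(B_{1/2})$ on $\R^{n+d}$, and let $f(w)=(C_0^2-|w|^2)|\widehat\psi(w)|^2$, with $C_0$ so large that $\int f>0$. The function $f$ is Schwartz, $f\le0$ outside $B_{C_0}$, and $\widehat f=0$ outside the open unit ball. With $R=\Psi(K)$, Poisson summation gives
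\[
\sum_{j\in\Z^n}\int_{\R^d}f\Big(K(\theta+Az+j),\frac zR\Big)dz
=\frac{R^d}{K^n}\sum_{k\in\Z^n}\widehat f\Big(\frac kK,-RA^\top k\Big)e^{2\pi ik\cdot\theta}.
\]
If $k\ne0$, then $|k|>K$ or $R|A^\top k|\ge1$. So only $k=0$ contributes, and the sum is positive. Hence the integrand on the left is positive for some $(j,z)$, which forces $K|\theta+Az+j|<C_0$ and $|z|<C_0R$.
\end{proof}

\begin{lemma}\label{lem:E}
Let $s>0$ and $\eps\in(0,1)$.
\begin{itemize}
\item[(i)] If $A$ has index $\sigma$, then $\E_s(\eps,t)\le C(1+t)\eps^{s/(s+\sigma)}$.
\item[(ii)] If $n>d$, then $\Psi(K)\ge cK^{(n-d)/d}$ and $\E_s(\eps,1)\ge c\,\eps^{sd/(sd+n-d)}$. If $A$ has exact index $\sigma$, then $\E_s(\eps,1)\ge c\,\eps^{s/(s+\sigma)}$ along a sequence $\eps\to0$.
\item[(iii)] For each $T\ge1$ there is $K\ge1$ with $\min\{\Psi(K),TK^{-s}\}\ge c\,\E_s(1,T)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), take $K=\eps^{-1/(s+\sigma)}$.

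For (ii), the points $A^\top k$ with $k\in\{0,\dots,N\}^n$ lie in a ball of radius $CN$ in $\R^d$. Two of them are therefore within $CN^{1-n/d}$ of each other. This proves the bound on $\Psi$, and the bound on $\E_s$ follows. If $|A^\top k|\le C|k|^{-\sigma}$, take $\eps=|k|^{-s-\sigma}$. Then $K^{-s}\ge|k|^{-s}$ for $K\le|k|$, while $\eps\Psi(K)\ge c|k|^{-s}$ for $K\ge|k|$.

For (iii), $\Psi$ is nondecreasing and right-continuous, so there is a least $K\ge1$ with $\Psi(K)\ge TK^{-s}$. If $K>1$, then $\E_s(1,T)\le2T(K')^{-s}$ for all $K'\in[1,K)$, and so $\E_s(1,T)\le2TK^{-s}$. If $K=1$, then $\E_s(1,T)\le(1+\Psi(1))T$.
\end{proof}

\subsection{Birkhoff integrals for potentials with wells}
In the rest of this section $d=1$ and $\bH$ is mechanical. For $\mu\ge0$ we put
\[
\F_\mu=\sqrt{2(\mu+\U)},\qquad\phi(\mu)=\int_{\T^n}\F_\mu\,d\theta.
\]

\begin{lemma}\label{lem:well}
Assume $(\mathcal W_s)$ and let $N=\lceil s\rceil$.
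\begin{itemize}
\item[(i)] For $\mu,\delta>0$ and $\theta\in\R^n$ there is a polynomial $P_\theta$ of degree less than $N$, depending measurably on $\theta$, such that
\[
|\F_\mu(\theta+h)-P_\theta(h)|\le C\delta^s/\F_\mu(\theta)\qquad\text{for }|h|\le\delta.
\]
\item[(ii)] $|\widehat{\F_\mu}(k)|\le C|k|^{-n-s/2}$ for all $k\ne0$ and $\mu\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
For $j\ge1$, a derivative of order $j$ of $\F_\mu$ is a linear combination of terms $(\mu+\U)^{\frac12-i}D^{j_1}\U\cdots D^{j_i}\U$ with $i\ge1$ and $j_1+\dots+j_i=j$. Since $\rho^s\le C(\mu+\U)$, we obtain
\begin{equation}\label{eq:DF}
|D^j\F_\mu|\le C_j\rho^{s-j}/\F_\mu\le C_j'\rho^{s/2-j}\qquad\text{on }\T^n\setminus Z.
\end{equation}

(i) If $\rho(\theta)\le2\delta$, then $\U\le C\delta^s$ on $\overline B_\delta(\theta)$. We take $P_\theta=\F_\mu(\theta)$ and use
\[
|\F_\mu(\theta+h)-\F_\mu(\theta)|\le2|\U(\theta+h)-\U(\theta)|/\F_\mu(\theta).
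\]
If $\rho(\theta)>2\delta$, then $\rho$ and $\F_\mu$ are comparable on $\overline B_\delta(\theta)$ to their values at $\theta$. We take the Taylor polynomial of degree $N-1$. By \eqref{eq:DF} the remainder is at most $C\delta^N\rho(\theta)^{s-N}/\F_\mu(\theta)\le C\delta^s/\F_\mu(\theta)$.

(ii) The function $g=\F_\mu-\sqrt{2\mu}$ satisfies $0\le g\le\sqrt{2\U}$. Thus $|D^jg|\le C_j\rho^{s/2-j}$ for all $j\ge0$. Let $r=r_0/|k|$ with $r_0$ small and fixed. Choose a cutoff $\chi$ equal to $1$ on $\{\rho\le r\}$ and to $0$ on $\{\rho\ge2r\}$, with $|D^j\chi|\le C_jr^{-j}$. Integrating by parts $j>n+s/2$ times in the term containing $1-\chi$, we get
\[
|\widehat g(k)|\le C\int_{\rho\le2r}\rho^{s/2}\,d\theta+C|k|^{-j}\int_{\rho\ge r}\rho^{s/2-j}\,d\theta\le C|k|^{-n-s/2}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:bounded}
Assume $(\mathcal W_s)$ and let $\xi$ have index $\sigma<n+s/2$. For each $\mu\ge0$ there is $\mathbf v_\mu\in C(\T^n)$, with $\|\mathbf v_\mu\|_\infty\le C$, such that
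\[
\int_a^b\big(\F_\mu(\xi x)-\phi(\mu)\big)dx=\mathbf v_\mu(\xi b)-\mathbf v_\mu(\xi a)\qquad\text{for all }a<b.
\]
\end{proposition}

\begin{proof}
We count small divisors in the usual way; compare \cite{Russmann}. The numbers $k\cdot\xi$ with $|k|\le K$ are $1/\Psi(2K)$-separated. They include $0$, and there are at most $CK^n$ of them. Hence
\[
\sum_{0<|k|\le K}|k\cdot\xi|^{-1}\le C\Psi(2K)\log(2K).
\]
By Lemma \ref{lem:well}(ii),
\[
\sum_{k\ne0}\frac{|\widehat{\F_\mu}(k)|}{|k\cdot\xi|}\le C\sum_{j\ge0}(j+1)2^{j(\sigma-n-s/2)}\le C.
\]
The Fourier series of $\F_\mu$ converges absolutely, so we may integrate it term by term and take $\mathbf v_\mu(\theta)=\sum_{k\ne0}\widehat{\F_\mu}(k)e^{2\pi ik\cdot\theta}/(2\pi ik\cdot\xi)$.
\end{proof}

The next estimate needs no Diophantine condition. For $\mu>0$ and $\ell\ge0$, let
\begin{equation}\label{eq:Stau}
S_\mu(\theta)=\int_0^\ell\F_\mu(\theta+\xi x)\,dx,\qquad
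\tau_\mu(\theta)=\partial_\mu S_\mu(\theta)=\int_0^\ell\frac{dx}{\F_\mu(\theta+\xi x)}.
\end{equation}
Thus $\tau_\mu$ is the time needed to travel the distance $\ell$ with energy $\mu$.

\begin{proposition}\label{prop:osc}
Assume $(\mathcal W_s)$ and let $\xi$ be non-resonant. For all $\ell\ge0$, $K\ge1$ and $\mu\ge K^{-s}$,
\[
\osc_{\T^n}S_\mu\le C\Big(\Psi(K)+K^{-s}\min_{\T^n}\tau_\mu\Big).
\]
\end{proposition}

\begin{proof}
Let $\theta_0$ minimize $\tau_\mu$, and write $X=\Psi(K)+K^{-s}\tau_\mu(\theta_0)$. By Lemma \ref{lem:fill}, every point of $\R^n$ is within $r=C_0/K$ of the set
\[
\Gamma=\{\theta_0+\xi z+j:\ |z|\le C_0\Psi(K),\ j\in\Z^n\}.
\]
Shifting the interval of integration by $z$ changes $S_\mu$ by at most $|z|\osc\F_\mu\le|z|\sqrt{2\max\U}$. It changes $\tau_\mu$ by at most $|z|/\sqrt{2\mu}\le|z|K^{s/2}$. Therefore
\begin{equation}\label{eq:onGamma}
|S_\mu-S_\mu(\theta_0)|\le CX\quad\text{and}\quad K^{-s}\tau_\mu\le CX\qquad\text{on }\Gamma.
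\end{equation}

Choose $B=B(n,N)\ge1$ such that $\sup_{B_1}|DQ|\le\frac B4\sup_{B_1}|Q|$ for all polynomials $Q$ of degree less than $N$. Set $\delta=Br$ and fix $\theta_1\in\Gamma$. We integrate Lemma \ref{lem:well}(i) along $\theta_1+\xi[0,\ell]$ and use \eqref{eq:onGamma}. This gives a polynomial $Q$ of degree less than $N$ with
\begin{equation}\label{eq:Q}
|S_\mu(\theta_1+h)-S_\mu(\theta_0)-Q(h)|\le C\delta^s\tau_\mu(\theta_1)\le CX\qquad\text{for }|h|\le\delta.
\end{equation}
By \eqref{eq:onGamma} again, $|Q|\le CX$ on $\Gamma_1=(\Gamma-\theta_1)\cap\overline B_\delta$. Every $h\in\overline B_\delta$ is within $2r$ of $\Gamma_1$, because the closed ball of radius $r$ about $(1-1/B)h$ lies in $\overline B_\delta$. Hence
\[
\sup_{B_\delta}|Q|\le CX+2r\cdot\frac B{4\delta}\sup_{B_\delta}|Q|=CX+\frac12\sup_{B_\delta}|Q|.
\]
So $|Q|\le CX$ on $\overline B_\delta$, and \eqref{eq:Q} gives $|S_\mu-S_\mu(\theta_0)|\le CX$ on $\overline B_\delta(\theta_1)$. These balls cover $\R^n$.
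\end{proof}

\subsection{Birkhoff integrals for semiconcave potentials}
The following proof combines the inequalities of Glaeser \cite{Glaeser} and Bohr \cite{Bohr} with a dyadic decomposition as in \cite{TZZ}. The additional point is that a small increase of the energy absorbs all high frequencies.

\begin{proposition}\label{prop:semi}
Assume \eqref{eq:semiconcave} with $0<s\le2$, and let $\xi$ be non-resonant. There is $C_1=C_1(n,s,\Lambda)$ such that, for every bounded interval $I$, every $\mu\ge0$ and every integer $J\ge0$,
\[
\int_I\F_{\mu+C_12^{-Js}}(\xi x)\,dx\ge|I|\phi(\mu)-C_1\sum_{j=1}^J2^{-js/2}\Psi(2^j).
\]
\end{proposition}

\begin{proof}
\emph{Step 1. H\"older continuity of $\F_\mu$.} Fix $\theta$ and $h\ne0$, and let $a_i=\U(\theta+ih)$. Summing \eqref{eq:semiconcave} twice gives
\[
0\le a_i\le a_0+i(a_1-a_0)+\tfrac{i(i-1)}2\Lambda|h|^s\qquad\text{for }i\ge1.
\]
If $a_0>a_1$, we take $i=\lceil\sqrt{a_0}|h|^{-s/2}\rceil$ and find $a_0-a_1\le(1+\Lambda/2)\sqrt{a_0}|h|^{s/2}$. Thus $[\U^{1/2}]_{C^{0,s/2}}\le1+\Lambda/2$. The map $r\mapsto\sqrt{\mu+r^2}$ is $1$-Lipschitz, so $[\F_\mu]_{C^{0,s/2}}\le C$ uniformly in $\mu$.

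\emph{Step 2. Low frequencies.} Let $\mathbf g$ be a trigonometric polynomial of mean zero with spectrum in $\{|k|\le K\}$, and let $g(x)=\mathbf g(\xi x)$. Take a Schwartz function $\beta$ on $\R$ with $\int\beta=1$ and $\widehat\beta$ supported in $(-1,1)$. All frequencies of $g$ have modulus at least $1/\Psi(K)$, so $\int\beta(z)g(x-\Psi(K)z)\,dz=0$ for every $x$. Consequently,
\begin{equation}\label{eq:Bohr}
\Big|\int_Ig\Big|=\Big|\int_\R\beta(z)\Big(\int_Ig-\int_{I-\Psi(K)z}g\Big)dz\Big|\le C\Psi(K)\|\mathbf g\|_\infty.
\end{equation}
Now take an even Schwartz function $\zeta\ge0$ on $\R^n$ with $\int\zeta=1$ and $\widehat\zeta$ supported in the open unit ball. Let $\zeta_j=2^{jn}\zeta(2^j\cdot)$, so that $\F_\mu*\zeta_0=\phi(\mu)$. The function $\F_\mu*(\zeta_j-\zeta_{j-1})$ has mean zero and spectrum in $\{|k|\le2^j\}$. By Step 1 it is bounded by $C2^{-js/2}$. Summing \eqref{eq:Bohr} over $j$ gives
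\[
\Big|\int_I(\F_\mu*\zeta_J)(\xi x)\,dx-|I|\phi(\mu)\Big|\le C\sum_{j=1}^J2^{-js/2}\Psi(2^j).
\]

\emph{Step 3. High frequencies.} Since $\zeta$ is even and nonnegative, \eqref{eq:semiconcave} yields $\U*\zeta_J\le\U+C2^{-Js}$. By Jensen's inequality, $\F_\mu*\zeta_J\le\sqrt{2(\mu+\U*\zeta_J)}\le\F_{\mu+C2^{-Js}}$. The claim now follows from Step 2.
\end{proof}

\section{The minimal action and the effective Lagrangian}\label{sec:action}

\subsection{Convex Hamiltonians in any dimension}
In this subsection $H$ only needs properties (i) and (ii) of the introduction. We use the standard comparison principle, Lipschitz estimate and optimal control formula from \cite{BCD,Tran}. In particular, $|Du^\eps|\le M$ for some $M$ depending only on $H$ and $\mathrm{Lip}(u_0)$. Let $C_M=\sup_{x,\,|p|\le M}|H(x,p)|$ and define
\begin{equation}\label{eq:L}
L(x,v)=\max_{|p|\le M}\big(p\cdot v-H(x,p)\big),\qquad\text{so that}\qquad\big|L(x,v)-M|v|\big|\le C_M.
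\end{equation}
For $t>0$ and $x,y\in\R^d$, set
\[
m(t,y;x)=\inf\Big\{\int_0^tL(x+\eta,\dot\eta)\,dr:\ \eta\text{ Lipschitz},\ \eta(0)=0,\ \eta(t)=y\Big\}.
\]
By convexity, $H_B(x,p)=\max_{|v|\le B}(p\cdot v-L(x,v))$ agrees with $H(x,p)$ for $|p|\le M$ as soon as $B$ bounds the subgradients of $H(x,\cdot)$ on that ball. For such $B$, the function $u^\eps$ solves \eqref{eq:Ceps} with $H_B$ in place of $H$. It is therefore the value function of the control problem with running cost $L$ and speed at most $B$. Letting $B\to\infty$, we obtain
\begin{equation}\label{eq:control}
u^\eps(x,t)=\inf_{y\in\R^d}\Big\{u_0(x-y)+\eps\,m\Big(\frac t\eps,\frac y\eps;\frac{x-y}\eps\Big)\Big\}.
\end{equation}

\begin{lemma}\label{lem:shift}
For all $t>0$ and $x,y,z\in\R^d$, we have $|m(t,y;x+z)-m(t,y;x)|\le2M|z|$.
\end{lemma}

\begin{proof}
Let $\eta$ be admissible and $0<\tau<t/2$. Let $\chi$ vanish at $0$ and $t$, equal $1$ on $[\tau,t-\tau]$, and be affine on the two remaining intervals. The curve $\tilde\eta=\eta-\chi z$ is admissible, and $x+z+\tilde\eta=x+\eta$ on $[\tau,t-\tau]$. By \eqref{eq:L}, on the two end intervals the running cost of $x+z+\tilde\eta$ exceeds that of $x+\eta$ by at most $M|z|/\tau+2C_M$. Letting $\tau\to0$ gives $m(t,y;x+z)\le m(t,y;x)+2M|z|$. The other inequality is symmetric.
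\end{proof}

Define $m^+(t,y)=\sup_xm(t,y;x)$ and $m^-(t,y)=\inf_xm(t,y;x)$. We call $(\alpha,\beta)\in[0,\infty)^2$ an \emph{oscillation pair} if
\[
m^+(t,y)-m^-(t,y)\le\alpha+\beta t\qquad\text{for all }t>0,\ y\in\R^d.
\]
Consider the modulus of almost periodicity (compare \cite{ACS,Shen})
\[
\omega(R)=\sup_{x}\inf_{|z|\le R}\ \sup_{x',\,|p|\le M}|H(x'+x,p)-H(x'+z,p)|,
\]
which tends to $0$ as $R\to\infty$. Given $x$ and $x_1$, there is $|z|\le R$ with $|L(\cdot+x,\cdot)-L(\cdot+x_1+z,\cdot)|\le\omega(R)$. By Lemma \ref{lem:shift},
\begin{equation}\label{eq:appair}
(2MR,\omega(R))\text{ is an oscillation pair for every }R>0.
\end{equation}

The case $N=2$ of the next lemma is the Hobby--Rice theorem \cite{HR}, a form of the cutting lemma in \cite{Burago,TY}. Its iteration is the easy case of necklace splitting \cite{Alon}.

\begin{lemma}\label{lem:cut}
Let $N$ be a power of $2$, and let $\eta:[0,Nt]\to\R^d$ be Lipschitz with $\eta(Nt)-\eta(0)=Ny$. Then $[0,Nt]$ can be cut into at most $(d+1)N$ intervals, grouped into $N$ families, so that in each family the lengths add up to $t$ and the increments of $\eta$ add up to $y$.
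\end{lemma}

\begin{proof}
Let $f\in L^1([0,S];\R^{d+1})$. For $z$ in the unit sphere of $\R^{d+2}$, divide $[0,S]$ into consecutive intervals $I_i$ of lengths $Sz_i^2$. The map $z\mapsto\sum_i\sgn(z_i)\int_{I_i}f$ is continuous and odd, so it has a zero by the Borsuk--Ulam theorem. Thus at most $d+1$ cuts split $[0,S]$ into two families over which $f$ has equal integrals. The same holds for a finite union of intervals, by placing them end to end. We apply this to $f=(1,\dot\eta)$, then to each of the two families, and so on. After $N-1$ splittings we have $N$ families and at most $(d+1)(N-1)$ cuts.
\end{proof}

\begin{proposition}\label{prop:general}
If $(\alpha,\beta)$ is an oscillation pair, then $|u^\eps(x,t)-u(x,t)|\le(d+1)\alpha\eps+\beta t$.
\end{proposition}

\begin{proof}
Concatenation of curves shows that $m^+$ is subadditive in $(t,y)$. Also $|m^+(t,y)|\le M|y|+C_Mt$. By Fekete's lemma,
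\[
\overline m(t,y)=\lim_{\lambda\to\infty}\lambda^{-1}m^+(\lambda t,\lambda y)
\]
exists, is positively homogeneous of degree one, and satisfies $\overline m\le m^+$.

Take a curve admissible for $m(Nt,Ny;x)$ and cut it as in Lemma \ref{lem:cut}. Let $(t_i,y_i)$ be the durations and increments of the nondegenerate pieces. The action of the curve is at least
\[
\sum_im^-(t_i,y_i)\ge\sum_im^+(t_i,y_i)-(d+1)N\alpha-N\beta t\ge N\big(m^+(t,y)-(d+1)\alpha-\beta t\big).
\]
In the last step we used subadditivity within each family. Dividing by $N$ and letting $N\to\infty$, we get $\overline m(t,y)\ge m^+(t,y)-(d+1)\alpha-\beta t$. On the other hand, $m^-\ge m^+-\alpha-\beta t\ge\overline m-\alpha-\beta t$. Hence
\[
|m(t,y;x)-\overline m(t,y)|\le(d+1)\alpha+\beta t\qquad\text{for all }t,y,x.
\]
Let $\tilde u(x,t)=\inf_y\{u_0(x-y)+\overline m(t,y)\}$. By \eqref{eq:control} and homogeneity, $|u^\eps-\tilde u|\le(d+1)\alpha\eps+\beta t$. The function $\tilde u$ does not depend on the pair $(\alpha,\beta)$. Using the pairs \eqref{eq:appair}, we see that $u^\eps\to\tilde u$ pointwise. Thus $\tilde u=u$.
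\end{proof}

\subsection{Mechanical Hamiltonians in one dimension}
Now let $d=1$ and let $\bH$ be mechanical. By \cite[Lemma 3.1]{HTZ}, $\overline H=0$ on $[-\phi(0),\phi(0)]$, and $\overline H(\pm\phi(\mu))=\mu$ for $\mu\ge0$. The Hopf--Lax formula therefore reads
\begin{equation}\label{eq:HL}
u(x,t)=\inf_y\big\{u_0(y)+\overline G(t,|x-y|)\big\},\qquad\overline G(T,\ell)=\sup_{\mu\ge0}\big(\ell\phi(\mu)-\mu T\big).
\end{equation}
For a compact interval $I$, possibly a single point, and $T>0$, we define
\[
G(T,I)=\sup_{\mu\ge0}\Big(\int_I\F_\mu(\xi x)\,dx-\mu T\Big),\qquad
W(T)=\sup_{x}\inf_y\big(|x-y|+T\U(\xi y)\big).
\]
The quantity $W(T)$ measures the cost of waiting for a time $T$.

\begin{proposition}\label{prop:1D}
Let $T=t/\eps$. For every $x$,
\[
\inf_I\big(G(T,I)-\overline G(T,|I|)\big)\le\frac{u^\eps(x,t)-u(x,t)}\eps\le\sup_I\big(G(T,I)-\overline G(T,|I|)\big)+(1+2\max\U)W(T).
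\]
\end{proposition}

\begin{proof}
Let $\mathcal J(T,I)$ be the infimum of $\int_0^T(\frac12\dot\eta^2+\U(\xi\eta))\,dr$ over curves joining the endpoints of $I=[a,b]$. The direction of travel is irrelevant. The optimal control formula gives $u^\eps(x,t)=\inf_y\{u_0(y)+\eps\mathcal J(T,I_y)\}$, where $I_y$ has endpoints $x/\eps$ and $y/\eps$. In view of \eqref{eq:HL} and the homogeneity of $\overline G$, it suffices to prove
\[
G(T,I)\le\mathcal J(T,I)\le G(T,I)+(1+2\max\U)W(T).
\]
The first inequality follows from $\frac12v^2+\U+\mu\ge|v|\F_\mu$.

For $\mu>0$, the solution of $\dot\eta=\F_\mu(\xi\eta)$ crosses $I$ in time $\tau(\mu)=\int_I\F_\mu(\xi x)^{-1}dx$, with action
\begin{equation}\label{eq:crossing}
\int_I\F_\mu(\xi x)\,dx-\mu\tau(\mu).
\end{equation}
If $\tau(\mu)=T$ for some $\mu>0$, then $\mathcal J\le G$. Otherwise $\tau(\mu)<T$ for all $\mu>0$, since $\tau$ is continuous and tends to $0$ at infinity.

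In that case we cross $I$ with energy $\mu$ and spend the remaining time on a loop based at $b$. Fix $y\in\R$. If the remaining time is at most $2|b-y|$, we rest at $b$. If not, we go to $y$ at unit speed, rest there, and come back at unit speed. Either loop costs at most $(1+2\max\U)|b-y|+T\U(\xi y)$. We conclude by minimizing over $y$ and letting $\mu\to0$, since $\int_I\F_0(\xi x)\,dx\le G(T,I)$.
\end{proof}

\section{Rate of convergence for homogenization}\label{sec:rate}

\subsection{Rate of convergence in any dimension}
Proposition \ref{prop:general} and \eqref{eq:appair} give a bound for general almost periodic media. For periodic $H$ it reduces to the theorem of \cite{TY}.

\begin{corollary}
If $H$ has properties \textup{(i)} and \textup{(ii)} of the introduction, then
\[
|u^\eps(x,t)-u(x,t)|\le\inf_{R>0}\big(2(d+1)M\eps R+t\,\omega(R)\big).
\]
\end{corollary}

This bound does not benefit from smoothness beyond Lipschitz continuity. To reach $s\in(1,2]$, we aim the detour at a minimizing phase, where the first-order term disappears.

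\begin{proof}[Proof of Theorem \ref{thm:upper}\textup{(i)}]
We have $L(x,v)=\mathbf L(Ax,v)$, where $\mathbf L(\theta,v)=\max_{|p|\le M}(p\cdot v-\bH(\theta,p))$. Let $p$ and $q$ be maximizers for $\mathbf L(\theta+h,v)$ and $\mathbf L(\theta-h,v)$. By $(\mathcal C_s)$,
\[
\mathbf L(\theta+h,v)+\mathbf L(\theta-h,v)\le(p+q)\cdot v-2\bH\big(\theta,\tfrac{p+q}2\big)+\Lambda_M|h|^s\le2\mathbf L(\theta,v)+\Lambda_M|h|^s.
\]
Fix $(t,y)$. Let $\mathbf m(\theta)$ be the infimum of $\int_0^t\mathbf L(\theta+A\eta,\dot\eta)\,dr$ over Lipschitz curves from $0$ to $y$. Then $\mathbf m\in C(\T^n)$ and $m(t,y;x)=\mathbf m(Ax)$. Using a nearly optimal curve for $\theta$ at both phases $\theta\pm h$, we find
\[
\mathbf m(\theta+h)+\mathbf m(\theta-h)\le2\mathbf m(\theta)+\Lambda_Mt|h|^s.
\]
At a minimum point $\theta_*$ of $\mathbf m$, this gives $\mathbf m(\theta_*+h)\le\mathbf m(\theta_*)+\Lambda_Mt|h|^s$.

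Let $x\in\R^d$ and $K\ge1$. By Lemma \ref{lem:fill}, there is $|z|\le C_0\Psi(K)$ such that $A(x+z)$ is within $C_0/K$ of $\theta_*$ in $\T^n$. By Lemma \ref{lem:shift},
\[
m(t,y;x)\le\mathbf m(A(x+z))+2M|z|\le m^-(t,y)+\Lambda_MC_0^sK^{-s}t+2MC_0\Psi(K).
\]
So $(2MC_0\Psi(K),\Lambda_MC_0^sK^{-s})$ is an oscillation pair. We apply Proposition \ref{prop:general} and minimize over $K$. The polynomial rate follows from Lemma \ref{lem:E}(i).
\end{proof}

\subsection{Rate of convergence in one dimension}

\begin{proof}[Proof of Theorem \ref{thm:upper}\textup{(ii)}]
Fix $K\ge1$ and let $T=t/\eps$. Lemma \ref{lem:fill} and the bound $\U\le C\rho^s$ give $W(T)\le C(\Psi(K)+TK^{-s})$. By Proposition \ref{prop:1D}, it remains to show that
\begin{equation}\label{eq:GG}
|G(T,I)-\overline G(T,\ell)|\le C\big(\Psi(K)+TK^{-s}\big)\qquad\text{for }I=[a,a+\ell].
\end{equation}
In the notation \eqref{eq:Stau}, the two quantities are the suprema over $\mu\ge0$ of
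\[
S_\mu(\xi a)-\mu T\qquad\text{and}\qquad\int_{\T^n}S_\mu\,d\theta-\mu T.
\]
Since $S_\mu$ is nondecreasing in $\mu$, restricting to $\mu\ge K^{-s}$ lowers each supremum by at most $TK^{-s}$. The restricted suprema are attained, say at $\mu_1$ and $\mu_2$, because $S_\mu=O(\sqrt\mu)$ as $\mu\to\infty$. At these points the right derivatives in $\mu$ are nonpositive, that is,
\[
\tau_{\mu_1}(\xi a)\le T,\qquad\int_{\T^n}\tau_{\mu_2}\,d\theta\le T.
\]
Proposition \ref{prop:osc} now gives $\osc S_{\mu_i}\le C(\Psi(K)+TK^{-s})$ for $i=1,2$. Testing each supremum with the maximizer of the other, we obtain
\[
G-\overline G\le TK^{-s}+\osc S_{\mu_1},\qquad\overline G-G\le TK^{-s}+\osc S_{\mu_2}.
\]
This proves \eqref{eq:GG}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
In case (i), Proposition \ref{prop:bounded} gives $G(T,I)\ge\overline G(T,|I|)-C$, and Proposition \ref{prop:1D} applies.

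In case (ii), we test $G$ with $\mu+C_12^{-Js}$, apply Proposition \ref{prop:semi}, and take the supremum over $\mu$. With Proposition \ref{prop:1D}, this gives
\[
u^\eps(x,t)-u(x,t)\ge-C\Big(t\,2^{-Js}+\eps\sum_{j=1}^J2^{j(\sigma-s/2)}\Big).
\]
Lemma \ref{lem:E}(ii) shows that $\sigma\ge n-1\ge1$. Hence $\sigma>s/2$ unless $(s,\sigma)=(2,1)$. We conclude by choosing $J$ with $2^J\le\eps^{-2/(2\sigma+s)}<2^{J+1}$.
\end{proof}

\section{Optimality of the rates and discussions}\label{sec:sharp}

\subsection{The cost of waiting}
Throughout this section, curves are absolutely continuous.

\begin{lemma}\label{lem:trap}
Let $\U\in C(\T^n)$ be nonnegative, with a zero set $Z$ consisting of $N\ge1$ points. For a curve $\eta:[0,T]\to\R^d$, put $\Theta[\eta]=\int_0^T\U(A\eta)^{1/2}|\dot\eta|\,dr$.
\begin{itemize}
\item[(i)] $\Theta[\eta]\ge c|A(\eta(r)-\eta(T))|-C$ for all $r\in[0,T]$.
\item[(ii)] Let $K\ge1$ and let $k$ attain the maximum in $\Psi(K)$. There is $x_K\in\R^d$ such that every curve with $\eta(T)=x_K$ satisfies either $\Theta[\eta]\ge c\Psi(K)-C$, or
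\begin{equation}\label{eq:trapped}
\dist\big(k\cdot A\eta(r),\,k\cdot Z+\Z\big)\ge\frac1{4N}\qquad\text{for all }r\in[0,T].
\end{equation}
Moreover, \eqref{eq:trapped} implies $\rho(A\eta(r))\ge1/(4NK)$ for all $r$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\tilde Z\subset\R^n$ be the lift of $Z$. Let $\chi$ be a smooth cutoff equal to $1$ near $0$, with support so small that its translates by $\tilde Z$ are disjoint. The map
\[
\Phi(\theta)=\theta-\sum_{z\in\tilde Z}\chi(\theta-z)(\theta-z)
\]
differs from the identity by a smooth periodic map, and it is constant near each point of $\tilde Z$. Hence $|D\Phi|\le C\U^{1/2}$. It follows that $\Theta[\eta]\ge c|\Phi(A\eta(r))-\Phi(A\eta(T))|$, which gives (i).

(ii) The set $k\cdot Z+\Z$ has at most $N$ points modulo $1$, and $A^\top k\ne0$. So we can choose $x_K$ with $\dist(k\cdot Ax_K,k\cdot Z+\Z)\ge1/(2N)$. If \eqref{eq:trapped} fails at time $r$, then $|A^\top k\cdot(\eta(r)-x_K)|\ge1/(4N)$. The orthogonal projection of $\eta(r)-x_K$ onto the range of $A^\top$ then has length at least $\Psi(K)/(4N)$. Since $A$ is injective on that range and vanishes on its orthogonal complement, $|A(\eta(r)-x_K)|\ge c\Psi(K)$. Now apply (i). The last assertion follows from $|k|\le K$.
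\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
For $u_0=0$ we have $u^\eps(x,t)=\eps w(x/\eps,t/\eps)$, where
\[
w(x,T)=\inf_{\eta(T)=x}\int_0^T\Big(\frac12|\dot\eta|^2+\U(A\eta)\Big)dr.
\]
Constant curves give $0\le u^\eps(\eps y,t)\le t\U(Ay)$, and so $0\le u(0,t)\le t\U(Ay)$ for all $y$. Since $A\R^d$ is dense in $\T^n$ and $u$ does not depend on $x$, we conclude that $u\equiv0$.

Let $T=t/\eps\ge1$. The action of $\eta$ is at least $\Theta[\eta]$, and under \eqref{eq:trapped} it is at least $cTK^{-s}$. By Lemma \ref{lem:trap}(ii),
\[
w(x_K,T)\ge c\min\{\Psi(K),TK^{-s}\}-C\qquad\text{for all }K\ge1.
\]
Lemma \ref{lem:E}(iii) gives $\sup_xw(x,T)\ge c\,\E_s(1,T)-C$.

The Lagrangian is nonnegative, so $\sup_xw(x,T)\ge\sup_xw(x,1)$. The right side is a positive constant. Indeed, if $\U(Ax)>0$, a curve ending at $x$ either stays in a small ball about $x$, or pays kinetic energy to cross it. The two lower bounds together yield $\sup_xw(x,T)\ge c\,\E_s(1,T)$. Finally, $\eps\E_s(1,t/\eps)=\E_s(\eps,t)$.
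\end{proof}

\subsection{Optimality of the lower bounds}

\begin{proposition}\label{prop:onesharp}
Let $d=1$ and $n\ge2$.
\begin{itemize}
\item[(i)] Under the hypotheses of Theorem \ref{thm:lower}\textup{(i)}, there is $u_0$ such that $\inf_{\R\times[1/2,1]}(u^\eps-u)\le-c\eps$ for all small $\eps$.
\item[(ii)] Let $\xi$ have exact index $\sigma$ and let $0<s\le2$. There is a sequence of triples $(\eps,\U,u_0)$, with $\eps\to0$, $\mathrm{Lip}(u_0)\le3$ and $\U$ satisfying \eqref{eq:semiconcave} with $\Lambda=4\pi^2$, along which $\inf_x(u^\eps-u)(x,1)\le-c\,\eps^{2s/(2\sigma+s)}$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\mu>0$, $0\le a<b$, $R_0\ge\eps b$ and $\tau=\int_a^b\F_\mu(\xi x)^{-1}dx$. Take $u_0(y)=\phi(\mu)\min\{\max\{y,0\},R_0\}$. We claim that
\begin{equation}\label{eq:converse}
(u^\eps-u)(\eps b,\eps\tau)\le\eps\int_a^b\big(\F_\mu(\xi x)-\phi(\mu)\big)dx.
\end{equation}
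By \eqref{eq:crossing}, $u^\eps(\eps b,\eps\tau)\le\eps\big(\phi(\mu)a+\int_a^b\F_\mu(\xi x)\,dx-\mu\tau\big)$. Next, $u(x,t)\ge\phi(\mu)x-\mu t$ for $x\le R_0$. To see this from \eqref{eq:HL}, use $u_0(y)\ge\phi(\mu)y$ and $\overline G(t,\ell)\ge\ell\phi(\mu)-\mu t$ when $y\le R_0$, and use $\overline G\ge0$ when $y>R_0$. This proves \eqref{eq:converse}.

(i) Take $\mu=1$. The function $\mathbf v_1$ of Proposition \ref{prop:bounded} is not constant. Fix $a\ge0$ and $c>0$ with $\mathbf v_1(\xi a)>\min\mathbf v_1+2c$. By Lemma \ref{lem:fill}, every interval of some fixed length contains a point $b$ with $\mathbf v_1(\xi b)<\min\mathbf v_1+c$. The points $b$ for which $\eps\tau\in[\frac12,1]$ form an interval of length at least $1/(2\eps)$, and they satisfy $\eps b\le R_0:=a+\max\F_1$. For small $\eps$, some $b$ has both properties, and \eqref{eq:converse} gives the claim.

(ii) Take a large $k$ with $|k\cdot\xi|\le C|k|^{-\sigma}$. Let $\U(\theta)=|k|^{-s}(1+\cos2\pi k\cdot\theta)$ and $\mu=|k|^{-s}$. The second differences of $\U$ are at most $4\pi^2|k|^{-s}\min\{1,|k|^2|h|^2\}\le4\pi^2|h|^s$, and $\phi(\mu)\le3$. Let $[a,b]\subset[0,\infty)$ be a half period on which $\cos(2\pi k\cdot\xi x)\le0$. By scaling, there are absolute constants $c_1,c_2>0$ such that
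\[
\int_a^b\big(\F_\mu(\xi x)-\phi(\mu)\big)dx=-\frac{c_1|k|^{-s/2}}{|k\cdot\xi|},\qquad\tau=\frac{c_2|k|^{s/2}}{|k\cdot\xi|}.
\]
Choose $\eps=1/\tau\le C|k|^{-\sigma-s/2}$. The right side of \eqref{eq:converse} equals $-(c_1/c_2)|k|^{-s}\le-c\,\eps^{2s/(2\sigma+s)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prototype}]
The potential $\U_\gamma$ satisfies $(\mathcal W_s)$ with $s=2\gamma$, and $\sigma=1<2+\gamma$. The two bounds follow from Theorems \ref{thm:upper}(ii) and \ref{thm:lower}(i). The upper bound is optimal by Theorem \ref{thm:sharp} and Lemma \ref{lem:E}(ii). The lower bound is optimal by Proposition \ref{prop:onesharp}(i).
\end{proof}

\subsection{The role of the hypotheses}
The first example below shows that smoothness and convexity cannot replace $(\mathcal C_s)$ when $s>1$. The second shows that Theorem \ref{thm:upper}(ii) does not extend to $d=2$.

\begin{proposition}\label{prop:limits}
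Let $\xi\in\R^2$ be non-resonant.
\begin{itemize}
\item[(i)] For $d=1$ and $A=\xi$, there is $\bH\in C^\infty(\T^2\times\R)$, convex and superlinear in $p$, such that for $u_0=0$ and all small $\eps$ we have $\sup_x(u^\eps-u)(x,1)\ge c\,\E_1(\eps,1)$.
\item[(ii)] Let $d=2$, $n=3$, $Ax=(\xi x_1,x_2)$, and $\U=\U_\gamma$ with $\gamma>1$ and $\theta^0=0$. There is $u_0$ such that for all small $\eps$ we have $\sup_x(u^\eps-u)(x,1)\ge c\,\E_2(\eps,1)$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $T=1/\eps$ and $\mathbf V(\theta)=2-\cos2\pi\theta_1-\cos2\pi\theta_2$ on $\T^2$. In both parts $\Psi(K)\to\infty$, so $\E_s(1,T)\to\infty$, and additive constants can be absorbed for small $\eps$.

(i) Let $g\ge0$ be smooth, convex and superlinear, with $g=0$ on $[-1,1]$. Let $\mathbf b\in C^\infty(\T^2)$ equal $\xi^\perp\cdot\theta$ for $|\theta|\le\frac18$, where $\xi^\perp=(-\xi_2,\xi_1)$. Take
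\[
\bH(\theta,p)=\mathbf b(\theta)p+g(p)-\mathbf V(\theta).
\]
Its Lagrangian is $g^*(v-\mathbf b)+\mathbf V\ge|v-\mathbf b|+\mathbf V$, and it vanishes at $(\theta,v)=(0,0)$. Hence $u^\eps(0,t)=0$ and $u\equiv0$.

Let $\mathcal J$ be the action of a curve $\eta$ on $[0,T]$, and let $\Theta$ be as in Lemma \ref{lem:trap} for the potential $\mathbf V$. Since $|\mathbf b|\le C\mathbf V^{1/2}$, we have $|v|\mathbf V^{1/2}\le C(|v-\mathbf b|+\mathbf V)$. Thus
\[
\mathcal J\ge c\,\Theta[\eta]\ge c|\eta(T)-\eta(0)|-C.
\]
Integrating $|v-\mathbf b|\ge|\mathbf b|-\sgn(\mathbf b)v$ and changing variables in the last term, we also have
\[
\mathcal J\ge\int_0^T(|\mathbf b|+\mathbf V)(\xi\eta)\,dr-|\eta(T)-\eta(0)|.
\]
Together these give $\mathcal J\ge c\int_0^T(|\mathbf b|+\mathbf V)(\xi\eta)\,dr-C$.

Let $k$ attain $\Psi(K)$, so that $|k\cdot\xi|\le|\xi|$. Suppose $\dist(k\cdot\theta,\Z)\ge\frac14$. If $|\theta|\le\frac18$, we decompose $\theta$ along $\xi$ and $\xi^\perp$ and get $\frac14\le|k\cdot\theta|\le\frac18+K|\mathbf b(\theta)|/|\xi|$. If $\dist(\theta,\Z^2)>\frac18$, then $\mathbf V(\theta)\ge c$. In both cases $(|\mathbf b|+\mathbf V)(\theta)\ge c/K$. By Lemma \ref{lem:trap}(ii), every curve ending at $x_K$ has $\mathcal J\ge c\min\{\Psi(K),T/K\}-C$. Lemma \ref{lem:E}(iii) completes the proof.

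(ii) The function $\Psi$ of $A$ is the maximum of $1$ and the function $\Psi$ of $\xi$, so the two are comparable. Put
\[
w(y)=1-\cos2\pi y,\qquad F=\sqrt{2(1+w^\gamma)},\qquad p=\int_0^1F(y)\,dy,
\]
and take $u_0(x)=p\min\{\max\{x_2,-\max F\},0\}$. Here $\U(Ax)=(\mathbf V(\xi x_1)+w(x_2))^\gamma$. For a curve $\eta=(\eta_1,\eta_2)$ with $\eta_2(T)=0$, completing the square gives
\begin{equation}\label{eq:excess}
p\,\eta_2(0)+\int_0^T\Big(\frac12|\dot\eta|^2+\U(A\eta)\Big)dr=-T+\mathcal J+O(1),
\end{equation}
where the $O(1)$ term is bounded independently of $\eta$ and $T$, and
\[
\mathcal J=\int_0^T\Big(\frac12\dot\eta_1^2+\frac12\big(\dot\eta_2-F(\eta_2)\big)^2+\big(\mathbf V(\xi\eta_1)+w(\eta_2)\big)^\gamma-w(\eta_2)^\gamma\Big)dr.
\]
The curve with $\eta_1=0$ and $\dot\eta_2=F(\eta_2)$ has $\mathcal J=0$ and $-\max F\le\eps\eta_2(0)\le0$. So $u^\eps(0,1)\le-1+C\eps$. Since $u$ does not depend on $x_1$, we get $u((x_1,0),1)\le-1$ for all $x_1$.

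Now apply Lemma \ref{lem:trap}(ii) to $\eta_1$ and the potential $\mathbf V^\gamma$, with $\eta_1(T)=x_K$. We use
\[
(\mathbf V+w)^\gamma-w^\gamma\ge\max\{\mathbf V^\gamma,\mathbf Vw^{\gamma-1}\}.
\]
In the first alternative, $\mathcal J\ge c\Psi(K)-C$. In the second, $\mathbf V(\xi\eta_1)\ge cK^{-2}$ throughout, and so
\[
\mathcal J\ge cK^{-2}\int_0^T\Big(\big(\dot\eta_2-F(\eta_2)\big)^2+w(\eta_2)^{\gamma-1}\Big)dr\ge cK^{-2}\lfloor T\rfloor.
\]
The last inequality holds because the integral over any unit time interval has a positive lower bound. If it did not, periodicity and compactness would produce a solution of $\dot\eta_2=F(\eta_2)>0$ along which $w$ vanishes identically, which is impossible.

Curves with $\eta_2(0)>0$ have nonnegative total cost. For the other curves, $u_0(\eps\eta(0))\ge\eps p\,\eta_2(0)$. Choosing $K$ by Lemma \ref{lem:E}(iii) and using \eqref{eq:excess}, we obtain
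\[
u^\eps((\eps x_K,0),1)\ge\min\{0,\,-1+c\,\E_2(\eps,1)-C\eps\}.
\]
Since $\E_2(\eps,1)\to0$ as $\eps\to0$, the claim follows.
\end{proof}

\subsection{Outlook and Discussion}
Theorems \ref{thm:upper} and \ref{thm:sharp} determine the optimal rate over each class $(\mathcal C_s)$ in all dimensions, and for each potential satisfying $(\mathcal W_s)$ in one dimension. Some finer points remain open. We do not know whether the logarithm in Theorem \ref{thm:lower}(ii) is needed. The Hamiltonians $\mathbf a(\theta)|p|$ with smooth nonconstant $\mathbf a>0$ are covered only with $s\le1$. For $d\ge2$ and $\gamma>1$, the worst-case error for $\U_\gamma$ lies between $\E_{2\gamma}$ and $\E_2$, and Proposition \ref{prop:limits}(ii) reaches the upper end only for a special matrix.

\begin{question}
For $d\ge2$ and $\gamma>1$, what is the rate for $\U_\gamma$ when $A$ is a typical matrix?
\end{question}

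\begin{question}
What is the optimal quasi-periodic rate for nonconvex Hamiltonians, in analogy with the periodic results of \cite{JSTY}?
\end{question}

\end{document}
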